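\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}

\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\SwP}{\textnormal{\textsc{SwP}}}
\newcommand{\YDS}{\mathrm{YDS}}

\title{A Short Analysis of Online Speed-Scaling\\
with Predicted Release Times and Deadlines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A processor with adjustable speed can save energy if it knows its future load.
Antoniadis, Jabbarzade and Shahkarami designed a speed-scaling algorithm, \SwP,
that exploits predictions of release times and deadlines, and proved it
consistent, smooth and robust. Their proof rests on the competitive analysis of
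the classical Average Rate algorithm.

We give a short, self-contained proof of their main theorem, with the same
constants. In particular, we derive the ratio $2^{\alpha-1}\alpha^\alpha$ of
Average Rate from the chain rule and H\"older's inequality, without a potential
function or a reduction to special instances. We also show that the hypothesis
on the prediction error in their consistency lemma cannot be removed.
\end{abstract}

\section{Introduction}

The power drawn by a processor grows faster than its speed, so work is cheapest
when it is spread evenly over time. Deadlines limit how far it can be spread,
and an online scheduler must also allow for work that it has not yet seen.

Yao, Demers and Shenker~\cite{YDS} formalized this as \emph{deadline-based
speed-scaling}. Each job $j$ of a set $\J$ has a volume $w_j>0$ that must be
processed, with preemption allowed, within its \emph{window} $[r_j,d_j)$. A
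single processor running at speed $s(t)$ uses energy $\int s(t)^\alpha\,dt$,
where $\alpha>1$. An online algorithm learns the window of $j$ at time $r_j$.
Its \emph{competitive ratio} is the worst-case ratio of its energy to the
offline optimum.

A \emph{learning-augmented} algorithm~\cite{LV} also receives predictions of
unknown quality. It should be nearly optimal when they are exact
(\emph{consistency}), deteriorate gradually with their error
(\emph{smoothness}), and have a bounded ratio whatever they are
(\emph{robustness}).

\paragraph*{The Previous Analysis.}
Antoniadis, Jabbarzade and Shahkarami~\cite{AJS} study predicted windows. Their
algorithm \SwP\ shrinks the predicted windows, reserves time according to an
optimal schedule for the shrunk instance, and distributes each arriving job by
a water-filling rule. Their analysis has three components. The cost of shrinking
is bounded through two intermediate instances, by twice applying a lemma that
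compares two schedules for every pair of jobs. The water-filling rule is shown
to have a solution in two further lemmas, and its energy is estimated once for
each guarantee. Finally, robustness is reduced to the theorem that
\emph{Average Rate} (AVR) is $2^{\alpha-1}\alpha^\alpha$-competitive, which is
cited. That theorem is an unavoidable part of the result, because \SwP\
coincides with AVR for one setting of its parameters.

\paragraph*{Our Contribution.}
We reprove the main theorem of~\cite{AJS}, including the bound for AVR. Below,
$\eta$ is the prediction error, $\lambda$ and $\mu$ are the confidence
parameters of the algorithm, and $1/0$ is read as $\infty$.

\begin{theorem}[{\cite[Theorem 1]{AJS}}]\label{thm:main}
Let $0\le\lambda<1/2$ and $0\le\mu\le1$. For $\eta\le\lambda$, the competitive
ratio of $\SwP(\lambda,\mu)$ is at most
\[
\min\left\{
\left(\frac1{1-\mu}\right)^{\alpha-1}
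\left(\frac{2\eta+1}{1-2\lambda}\right)^{\alpha-1},\;
2^{\alpha-1}\alpha^\alpha\left(\frac1\mu\right)^{\alpha-1}\right\}.
\]
The second bound holds for every $\eta\ge0$.
\end{theorem}

The arXiv version of~\cite{AJS} displays this minimum without a condition on
$\eta$. However, its consistency lemma assumes $0<\eta<\lambda$, and its
discussion of the parameters restricts the first bound to $\eta\le\lambda$.
The restriction is necessary. We show in Section~\ref{sec:discussion} that, for
every $\lambda$, the first bound can fail at errors arbitrarily close to
$\lambda$ from above.

Each of the three components is replaced by one short argument.
\begin{itemize}
\item The shrunk instance is compared directly with the true one, by counting
the processing time in a single interval (Lemma~\ref{lem:shrink}).
\item The bound for AVR follows from one integral inequality, which holds on
every instance as it stands (Lemma~\ref{lem:avr}). This is the main
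simplification.
\item Water-filling minimizes the increase in energy (Lemma~\ref{lem:greedy}).
Existence is then immediate, and consistency and robustness come from evaluating
this increase at two opposite corners of a box.
\end{itemize}
Section~\ref{sec:prelim} proves the first two lemmas, and
Section~\ref{sec:general} describes \SwP\ and proves Theorem~\ref{thm:main}.
The only scheduling result we assume is the standard form of an optimal offline
schedule, stated in Section~\ref{sec:prelim}. We do not treat the separate
algorithm of~\cite{AJS} for jobs with a common deadline.

\subsection{Related Work}

\subsubsection{Online Energy-Efficient Scheduling}

The optimal offline algorithm YDS, the algorithm AVR, and the bound
$2^{\alpha-1}\alpha^\alpha$ are due to~\cite{YDS}. Bansal, Bunde, Chan and
Pruhs~\cite{BBCP} showed that this bound is essentially tight for large
$\alpha$, and they gave the simplest earlier proof of it that we know. Following
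\cite{YDS}, they first reduce to instances with two types of jobs, on which the
optimum is always ahead of AVR or always behind it. They then obtain the ratio
$\alpha^\alpha$ for a single type with a potential function, and lose a factor
$2^{\alpha-1}$ in combining the types.

Our splitting of the speed of AVR into two parts descends from this idea, but it
requires no change to the instance. The way we estimate the parts, by the chain
rule followed by H\"older's inequality, is classical for Hardy-type
inequalities~\cite[Chapter IX]{HLP} and for the dual form of Doob's
inequality~\cite{Garsia}. Hardy's inequality was used in speed-scaling by
Bansal, Kimbrel and Pruhs~\cite{BKP}, for a different algorithm. The
overloaded-interval argument in Lemma~\ref{lem:shrink} is the standard one
behind Horn's feasibility criterion~\cite{Horn}. Viewing water-filling as greedy
convex minimization is also standard; see~\cite{GKP,KP} for its use in
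speed-scaling.

\subsubsection{Learning-Augmented Speed-Scaling}

Bamas, Maggiori, Rohwedder and Svensson~\cite{BMRS} introduced predictions to
this problem, in the form of predicted volumes. The division of time slots in
\SwP\ was inspired by their work. For windows of equal length, they also gave a
shrinking lemma and a short proof that AVR is $2^\alpha$-competitive. Balkanski,
Perivier, Stein and Wei~\cite{BPSW} later developed a framework that covers
other quality-of-service objectives.

\section{Preliminaries}\label{sec:prelim}

Jobs are numbered $1,\dots,n$ in order of arrival. As in~\cite{AJS}, the release
times and deadlines $r_j<d_j$ are integers. The \emph{density} of job $j$ is
$\delta_j=w_j/(d_j-r_j)$.

The schedule $\YDS(\J)$ has minimum energy, consists of finitely many execution
intervals, and runs each job at a constant speed~\cite{YDS}. If it spends total
time $\tau_j$ on job $j$, its energy is therefore
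\begin{equation}\label{eq:yds}
\E_{\YDS}(\J)=\sum_j \frac{w_j^\alpha}{\tau_j^{\alpha-1}}.
\end{equation}

\paragraph{Prediction Setup.}
At the outset, the algorithm is given the volume $w_j$ and a predicted window
$[p_j,q_j)$ of every job. We write $L_j=q_j-p_j>0$.

\begin{definition}
The \emph{prediction error} is
$\eta=\max_j\max\{|p_j-r_j|,\,|q_j-d_j|\}/L_j$.
\end{definition}

\paragraph{Shrinking of Intervals.}
To tolerate small errors, a $\lambda$-fraction is cut from each end of every
predicted window.

\begin{definition}
The \emph{shrunk instance} $\J'$ has volumes $w_j$ and windows $[p_j',q_j')$,
where $p'_j=\lfloor p_j+\lambda L_j\rfloor$ and
$q'_j=\lceil q_j-\lambda L_j\rceil$.
\end{definition}

\begin{observation}\label{obs:inside}
If $\eta\le\lambda$, then $[p_j',q_j')\subseteq[r_j,d_j)$ for every $j$.
\end{observation}
\begin{proof}
The integers $r_j$ and $d_j$ satisfy $r_j\le p_j+\lambda L_j$ and
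$d_j\ge q_j-\lambda L_j$.
\end{proof}

\begin{lemma}\label{lem:shrink}
Let $\rho=(2\eta+1)/(1-2\lambda)$. Then
$\E_{\YDS}(\J')\le\rho^{\alpha-1}\E_{\YDS}(\J)$.
\end{lemma}
\begin{proof}
Schedule $\J'$ by preemptive Earliest Deadline First, running job $j$ at $\rho$
times its speed in $\YDS(\J)$. The job then takes time $\tau_j/\rho$, so the
energy is $\rho^{\alpha-1}\E_{\YDS}(\J)$. It remains to show that all deadlines
are met.

Suppose that a job misses its deadline $b$. Let $[a,b)$ be the longest interval
ending at $b$ throughout which the processor runs jobs with deadline at most
$b$. By maximality, no such job is pending just before $a$. Hence the late job
and all jobs run in $[a,b)$ belong to
$B=\{j:[p_j',q_j')\subseteq[a,b)\}$, and
\[
\sum_{j\in B}\tau_j/\rho>b-a.
\]
For $j\in B$ we have $(1-2\lambda)L_j\le q_j'-p_j'\le b-a$. With
$h=\frac{\lambda+\eta}{1-2\lambda}(b-a)$, this gives
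\[
r_j\ge p_j'-(\lambda+\eta)L_j\ge a-h,
\qquad
d_j\le q_j'+(\lambda+\eta)L_j\le b+h.
\]
So $\YDS(\J)$ runs all of $B$ within an interval of length
$b-a+2h=\rho(b-a)$. Thus $\sum_{j\in B}\tau_j\le\rho(b-a)$, a contradiction.
\end{proof}

\paragraph{Average Rate.}
AVR spreads every job evenly over its window, so its speed at time $t$ is
$A(t)=\sum_{j:\,t\in[r_j,d_j)}\delta_j$.

\begin{lemma}\label{lem:avr}
$\int A(t)^\alpha\,dt\le2^{\alpha-1}\alpha^\alpha\,\E_{\YDS}(\J)$.
\end{lemma}
\begin{proof}
Let $s$ be the speed of $\YDS(\J)$. We spread the work that this schedule does
at time $u$ over the window of the job concerned. That is, if job $j$ runs at
time $u$ and $t\in[r_j,d_j)$, set $k(u,t)=s(u)/(d_j-r_j)$. In all other cases
set $k(u,t)=0$. Then
\[
\int k(u,t)\,dt=s(u)\qquad\text{and}\qquad\int k(u,t)\,du=A(t).
\]
The window of the job run at time $v$ is an interval containing $v$, so
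\begin{equation}\label{eq:between}
k(v,t)\le k(v,u)\qquad\text{whenever $u$ lies between $v$ and $t$.}
\end{equation}
Write $A=A_-+A_+$, where
\[
A_-(t)=\int_{-\infty}^t k(v,t)\,dv,\qquad A_+(t)=\int_t^\infty k(v,t)\,dv,
\]
and put $F=A_-^\alpha+A_+^\alpha$. For fixed $t$, the chain rule in the variable
$u$, followed by~\eqref{eq:between}, gives
\begin{align*}
A_-(t)^\alpha
&=\alpha\int_{-\infty}^t k(u,t)
  \Bigl(\int_{-\infty}^u k(v,t)\,dv\Bigr)^{\alpha-1}du
\le\alpha\int_{-\infty}^t k(u,t)\,A_-(u)^{\alpha-1}\,du,\\
A_+(t)^\alpha
&=\alpha\int_t^{\infty} k(u,t)
  \Bigl(\int_u^{\infty} k(v,t)\,dv\Bigr)^{\alpha-1}du
\le\alpha\int_t^{\infty} k(u,t)\,A_+(u)^{\alpha-1}\,du.
\end{align*}
Since $A_\pm^{\alpha-1}\le F^{1-1/\alpha}$, adding the two lines yields
$F(t)\le\alpha\int k(u,t)F(u)^{1-1/\alpha}\,du$. We integrate over $t$ and apply
H\"older's inequality:
\[
\int F\le\alpha\int s\,F^{1-1/\alpha}
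\le\alpha\Bigl(\int s^\alpha\Bigr)^{1/\alpha}\Bigl(\int F\Bigr)^{1-1/\alpha}.
\]
The function $F$ is bounded and has bounded support, so $\int F$ is finite, and
therefore $\int F\le\alpha^\alpha\int s^\alpha$. Finally,
$A^\alpha\le2^{\alpha-1}F$ by convexity.
\end{proof}

\section{General Case}\label{sec:general}

We now describe the algorithm $\SwP(\lambda,\mu)$ of~\cite{AJS}. It divides each
\emph{slot} $[t,t+1)$, $t\in\mathbb Z$, into a \emph{left part} of length
$1-\mu$ and a \emph{right part} of length $\mu$. Let
$W_j=\{r_j,\dots,d_j-1\}$ index the slots in the window of job $j$. If $\mu=0$
we assume $\eta\le\lambda$, since Theorem~\ref{thm:main} claims no finite bound
otherwise.

\paragraph{Preprocessing: Reserve the left parts.}
The algorithm computes $\YDS(\J')$ and compresses the execution intervals of
each slot by the factor $1-\mu$, so that they fit into its left part. The
compressed intervals of job $j$ are \emph{reserved} for $j$. Let $\ell_j$ be the
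total time reserved for $j$ in the slots of $W_j$, which is known at time $r_j$.
If $\YDS(\J')$ spends total time $\tau_j'>0$ on $j$, then
Observation~\ref{obs:inside} gives
\begin{equation}\label{eq:ell}
\ell_j=(1-\mu)\tau_j'\qquad\text{whenever }\eta\le\lambda.
\end{equation}
In particular, $\ell_j$ and $\mu$ are never both zero.

\paragraph{Online Step: Split and process the jobs.}
Let $V_t(j)$ be the volume that jobs $1,\dots,j-1$ have placed in the right part
of slot $t$. When job $j$ arrives, the algorithm chooses a \emph{split} $y$ in
the box $Q_j=[0,\delta_j]^{W_j}$. It places volume $y_t$ in the right part of
each slot $t\in W_j$. The rest, $X=w_j-\sum_t y_t\ge0$, is processed at uniform
speed in the reserved time of length $\ell_j$. The split is chosen by
water-filling: for every $t\in W_j$,
\begin{equation}\label{eq:water}
\frac{V_t(j)+y_t}{\mu}\ge\frac{X}{\ell_j}\quad\text{if }y_t<\delta_j,
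\qquad\qquad
\frac{V_t(j)+y_t}{\mu}\le\frac{X}{\ell_j}\quad\text{if }y_t>0.
\end{equation}
These are the three conditions of~\cite[Section 3]{AJS}, written as two. In the
degenerate cases only one split can be executed, and the algorithm takes it:
$y\equiv\delta_j$ if $\ell_j=0$, and $y\equiv0$ if $\mu=0$.

Each right part is processed at the uniform speed that completes its volume.
This volume is known when the slot begins, because release times are integers.
The whole of job $j$ is placed in slots of $W_j$, so the schedule is feasible.

Processing volume $x$ uniformly in time $\ell$ costs
$c(x,\ell)=x^\alpha/\ell^{\alpha-1}$, where we set $c(0,0)=0$ and
$c(x,0)=\infty$ for $x>0$. A split $y$ of job $j$ thus raises the energy of the
schedule by
\[
\Delta_j(y)=c\Bigl(w_j-\sum_{t\in W_j}y_t,\;\ell_j\Bigr)
+\sum_{t\in W_j}\Bigl(c\bigl(V_t(j)+y_t,\mu\bigr)-c\bigl(V_t(j),\mu\bigr)\Bigr).
\]

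\begin{lemma}\label{lem:greedy}
The prescribed splits exist, and
$\E_{\SwP}=\sum_j\min_{y\in Q_j}\Delta_j(y)$.
\end{lemma}
\begin{proof}
The total energy is the sum of the increases, so it suffices to show that the
prescribed split of job $j$ exists and minimizes $\Delta_j$. If $\ell_j=0$ or
$\mu=0$, it is the only split of finite cost. Otherwise $\Delta_j$ is convex and
continuously differentiable on $Q_j$, with
\[
\frac{\partial\Delta_j}{\partial y_t}
=\alpha\Bigl(\frac{V_t(j)+y_t}{\mu}\Bigr)^{\alpha-1}
-\alpha\Bigl(\frac{X}{\ell_j}\Bigr)^{\alpha-1}.
\]
Condition~\eqref{eq:water} says that this derivative is nonnegative if $y_t$ can
be increased, and nonpositive if $y_t$ can be decreased. This characterizes the
minimizers of a differentiable convex function on a box, and a minimizer exists
by compactness.
\end{proof}

The corners $y\equiv0$ and $y\equiv\delta_j$ now give the two guarantees.

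\begin{lemma}[Consistency and Smoothness]\label{lem:consistency}
If $\eta\le\lambda$ and $\mu<1$, then
\[
\E_{\SwP}\le\left(\frac1{1-\mu}\right)^{\alpha-1}
\left(\frac{2\eta+1}{1-2\lambda}\right)^{\alpha-1}\E_{\YDS}(\J).
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:greedy}, \eqref{eq:ell}, and~\eqref{eq:yds} for $\J'$,
\[
\E_{\SwP}\le\sum_j\Delta_j(0,\dots,0)
=\sum_j\frac{w_j^\alpha}{\ell_j^{\alpha-1}}
=\frac{\E_{\YDS}(\J')}{(1-\mu)^{\alpha-1}}.
\]
Now apply Lemma~\ref{lem:shrink}.
\end{proof}

\begin{lemma}[Robustness]\label{lem:robustness}
If $\mu>0$, then for every $\eta$,
\[
\E_{\SwP}\le2^{\alpha-1}\alpha^\alpha\left(\frac1\mu\right)^{\alpha-1}
\E_{\YDS}(\J).
\]
\end{lemma}
\begin{proof}
Let $D_t(j)=\sum_{i<j:\,t\in W_i}\delta_i$. No job places more than its density
in a right part, so $V_t(j)\le D_t(j)$. The function
$x\mapsto(x+\delta_j)^\alpha-x^\alpha$ is increasing, and hence
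\[
\mu^{\alpha-1}\Delta_j(\delta_j,\dots,\delta_j)
=\sum_{t\in W_j}\bigl((V_t(j)+\delta_j)^\alpha-V_t(j)^\alpha\bigr)
\le\sum_{t\in\mathbb Z}\bigl(D_t(j+1)^\alpha-D_t(j)^\alpha\bigr).
\]
The sum over $j$ telescopes, and $D_t(n+1)$ is the value of $A$ throughout slot
$t$. Lemma~\ref{lem:greedy} therefore gives
$\mu^{\alpha-1}\E_{\SwP}\le\int A^\alpha$. Now apply Lemma~\ref{lem:avr}.
\end{proof}

Lemmas~\ref{lem:consistency} and~\ref{lem:robustness} prove
Theorem~\ref{thm:main}. The values of $\mu$ that they exclude are those at which
the corresponding bound is infinite.

\section{Discussion on the Confidence Parameters}\label{sec:discussion}

For $\mu=1$ the algorithm is AVR, and for $\lambda=\mu=\eta=0$ it is optimal.
The parameter $\lambda$ is the largest error for which all reserved time is sure
to be usable. The following example, which is not needed for
Theorem~\ref{thm:main}, shows that the first bound does not extend past it.

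\begin{observation}
For every $0\le\lambda<1/2$ and every integer $N\ge2$, there is an instance with
$\eta=\lambda+(1-2\lambda)/N$ on which the ratio of $\SwP(\lambda,\mu)$ exceeds
the first expression in Theorem~\ref{thm:main} for all sufficiently small
$\mu>0$.
\end{observation}
\begin{proof}
Take two jobs with true window $[1,N)$ and volumes $w_1=1$ and $w_2=N-1$. Choose
the predictions so that $[p_j+\lambda L_j,\,q_j-\lambda L_j)$ is $[0,N)$ for
job~1 and $[1,N)$ for job~2. Then $L_1=N/(1-2\lambda)$. The relative error of
$p_1$ is $\lambda+1/L_1$, and that of the other three predictions is $\lambda$,
so $\eta$ is as claimed.

The optimal schedule for $\J'$ has constant speed $1$. It runs job~1 in $[0,1)$
and job~2 in $[1,N)$. Hence $\ell_1=0$, and \SwP\ must process job~1 in right
parts of total length $\mu(N-1)$. This costs at least $(\mu(N-1))^{1-\alpha}$,
which tends to infinity as $\mu\to0$. The optimum does not depend on $\mu$, and
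the first expression stays bounded.
\end{proof}

For instance, with $\alpha=3$, $\lambda=0$, $N=2$ and $\mu=0.1$, the algorithm
uses energy at least $100$ and the optimum is $8$. The ratio is at least $12.5$,
while the first expression is $(2/0.9)^2<5$.

\section{Conclusion}

The guarantees of \SwP\ follow because each of its steps is no more expensive
than either following the prediction or imitating AVR. The first option is
bounded by a count in one interval, and the second by one application of
H\"older's inequality. It would be interesting to know whether an equally short
argument can handle predictions of volumes and windows together, a setting left
open in~\cite{AJS}.

\end{document}
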